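# A hash in place of indirect decoding: a short proof of the Nair–El Gamal capacity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nair and El Gamal found the capacity region of the three-receiver multilevel broadcast channel using a three-layer code and a new technique, indirect decoding. We show that neither is needed. Ordinary two-layer superposition coding achieves the region if its cloud variable is a block $U^n$ together with a Slepian–Wolf hash of $V^n$. The verification consists of three entropy relations. We prove the whole theorem from first principles, with smaller auxiliary alphabets than in the original.

## 1. The theorem, earlier proofs, and what is new

All alphabets are finite and logarithms are binary. A *multilevel broadcast channel* is a memoryless channel $p(y_1,y_2|x)\,p(y_3|y_1)$.

A code of length $n$ carries independent uniform messages $M_0$ and $M_1$, taking at least $2^{nR_0}$ and $2^{nR_1}$ values. All three receivers must decode $M_0$, and receiver 1 must also decode $M_1$. The capacity region $\mathcal C$ is the closure of the set of pairs $(R_0,R_1)\ge 0$ for which the average error probability can be made to tend to zero.

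A *chain* is a law $p(u)p(v|u)p(x|v)$, with $X$ fed into the channel. For a chain, put

$$a=I(U;Y_3),\qquad b=I(V;Y_2),\qquad c=I(V;Y_1|U),\qquad d=I(X;Y_1|V).$$

Note that $c+d=I(X;Y_1|U)$.

**Theorem.** *$\mathcal C$ is the set of pairs $(R_0,R_1)\ge0$ such that, for some chain,*

$$R_0\le\min\{a,b\},\qquad R_0+R_1\le\min\{a+c+d,\ b+d\}. \tag{1}$$

*It suffices to take $|\mathcal U|\le|\mathcal X|+2$ and $|\mathcal V|\le|\mathcal X|(|\mathcal X|+2)$.*

This is Theorem 1 of Nair and El Gamal [1], whose $U_1,U_2$ are our $U,V$. Their alphabet bounds are $|\mathcal X|+4$ and $(|\mathcal X|+1)(|\mathcal X|+4)$.

### Earlier proofs

The difficult half is achievability. Borade, Zheng and Trott [2] conjectured that the single-letter, two-layer superposition region is optimal, and [1] disproved this.

The proof in [1] builds a three-layer codebook and divides $M_1$ between two of the layers. Receiver 2 finds $M_0$ *indirectly*, by searching the middle layer without having to decode it uniquely.

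The simplest proof I know is the streamlined version in El Gamal and Kim [3, §8.2]. It uses the same code, derives five decoding constraints, and removes the split rates by Fourier–Motzkin elimination.

Saeedi Bidokhti and Prabhakaran [4] replace indirect decoding by unique decoding, keeping the codebook and choosing between decoders. The extensions to more receivers [5], polar codes [6] and quantum channels [7] also build on this layered construction.

### What is new

1. **Achievability needs no new code or decoder.** Section 2 deduces it from the two classical facts below, with no error analysis of its own. The inequality $I(V^n;Y_2^n|W)\le H(V^n|W)$ does the work of indirect decoding. There is no third layer, no case distinction between schemes, and no Fourier–Motzkin elimination. I know of no earlier proof of the theorem by this route.

2. **The alphabet reduction is shorter and gives better bounds.** It only changes the weights $p(v|u)$ and $p(u)$, so the Markov condition holds automatically. The Fenchel–Eggleston theorem is not needed.

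The converse in Section 3 is not new. It is a compact form of [1, Proposition 6] combined with Gallager's argument [8], and is proved here in full.

### The two classical facts

**Fact A (superposition coding [9, 10]).** *For any three-receiver channel and any law $p(w,x)$, the capacity region contains the pair*

$$\Big(\min_{k=1,2,3} I(W;Y_k),\ \ I(X;Y_1|W)\Big).$$

**Fact B (Slepian–Wolf [11]).** *If the pairs $(V_i,S_i)$ are i.i.d., there are functions $F=f_n(V^n)$ such that*

$$H(F)\le nH(V|S)+o(n),\qquad H(V^n|F,S^n)=o(n).$$

Neither fact contains the difficulty of the theorem. Fact A gives exactly the region of [2] that was shown to be too small, and Fact B is ordinary source coding. Both have short proofs, which are included in the Appendix.

Using Slepian–Wolf hashes in channel coding is an established idea; see [12, 13]. Studying a network through the entropies attainable by $n$-letter auxiliary variables is the viewpoint of [14, Chapter 15].

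## 2. Achievability

Fix a chain and put

$$r=\min\{a,b\},\qquad s=\min\{a+c,b\}-r .$$

Then $0\le s\le c$ and $r+s\le b$, and (1) reads $R_0\le r$, $R_0+R_1\le r+s+d$. Rates can always be lowered, and common bits can be used as private bits. So it suffices to show that $(r,\,s+d)\in\mathcal C$.

Take $n$ independent copies of the chain.

**Lemma 1.** *There is a function $W$ of $(U^n,V^n)$, having $U^n$ as a component, such that*

$$H(V^n|W)=ns+o(n),\qquad H(V^n|W,Y_1^n)=o(n).$$

*Proof.* Take $F$ from Fact B with $S=(U,Y_1)$, and let

$$W_j=(U^n,F,V_1,\dots,V_j),\qquad 0\le j\le n.$$

Every $W_j$ satisfies the second condition, because $H(V^n|W_j,Y_1^n)\le H(V^n|F,U^n,Y_1^n)$. For the first, observe that

$$H(V^n|W_0)\ \ge\ nH(V|U)-H(F)\ \ge\ nc-o(n)\ \ge\ ns-o(n).$$

As $j$ increases to $n$, the entropy $H(V^n|W_j)$ falls to $0$ in steps of at most $\log|\mathcal V|$. Take $W=W_j$ for the first $j$ at which it is at most $ns$. ∎

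Now $W\to V^n\to X^n\to(Y_1^n,Y_2^n,Y_3^n)$ is a Markov chain, and $Y_3^n$ is a degraded version of $Y_1^n$. Hence

$$
\begin{aligned}
I(W;Y_1^n)&\ge I(W;Y_3^n)\ \ge\ I(U^n;Y_3^n)=na\ \ge\ nr,\\[3pt]
I(W;Y_2^n)&=nb-I(V^n;Y_2^n|W)\ \ge\ nb-H(V^n|W)\ \ge\ nr-o(n),\\[3pt]
I(X^n;Y_1^n|W)&=I(V^n;Y_1^n|W)+I(X^n;Y_1^n|V^n)\ =\ ns+nd+o(n).
\end{aligned}
$$

Apply Fact A to $(W,X^n)$, treating $n$ channel uses as one. Divide the rates by $n$ and let $n\to\infty$. Since $\mathcal C$ is closed, $(r,s+d)\in\mathcal C$. This proves achievability. ∎

## 3. Converse and alphabet sizes

We show that every pair in $\mathcal C$ satisfies

$$R_0\le a,\qquad R_0\le b-c,\qquad R_1\le c+d \tag{2}$$

for some chain with the stated alphabet sizes. Since $c\ge0$, these inequalities imply (1).

### Every reliable code satisfies (2) up to $o(1)$

Write $M,Y,Z,T$ for $M_0,Y_1,Y_2,Y_3$, so that subscripts can denote time. For a sequence of codes with vanishing error, Fano's inequality gives

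$$nR_0\le\min\{I(M;T^n),\,I(M;Z^n)\}+o(n),\qquad nR_1\le I(X^n;Y^n|M)+o(n). \tag{3}$$

Put $U_i=(M,Y^{i-1})$ and $V_i=(U_i,Z_{i+1}^n)$. The channel is memoryless, so $(U_i,V_i,X_i)$ is a chain with outputs $(Y_i,Z_i,T_i)$. Call its four quantities $a_i,b_i,c_i,d_i$.

Since $T^{i-1}$ is obtained from $Y^{i-1}$ by independent noise,

$$I(M;T^n)\le\sum_i I(M,T^{i-1};T_i)\le\sum_i a_i. \tag{4}$$

By the chain rule and memorylessness,

$$I(X^n;Y^n|M)=\sum_i I(X_i;Y_i|U_i)=\sum_i(c_i+d_i). \tag{5}$$

For $Z$ we use the Csiszár sum identity in its telescoping form [15]. The chain rule gives

$$H(Y^{i-1},Z_i^n|M)-H(Y^i,Z_{i+1}^n|M)=H(Z_i|V_i)-H(Y_i|V_i).$$

The left sides sum to $H(Z^n|M)-H(Y^n|M)$. Adding $H(Y^n|M)=\sum_iH(Y_i|U_i)$ yields

$$H(Z^n|M)=\sum_i\big[H(Z_i|V_i)+c_i\big].$$

Since $H(Z^n)\le\sum_iH(Z_i)$, it follows that

$$I(M;Z^n)\le\sum_i(b_i-c_i). \tag{6}$$

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Consider the chain $U=(Q,U_Q)$, $V=(Q,V_Q)$, $X=X_Q$. Its $c$ and $d$ are the averages of the $c_i$ and $d_i$. Its $a$ and $b$ are at least the averages of the $a_i$ and $b_i$. By (3)–(6), it satisfies (2) up to $o(1)$.

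### Small alphabets suffice

**Lemma 2.** *Any chain can be replaced by one with $|\mathcal U|\le|\mathcal X|+2$ and $|\mathcal V|\le|\mathcal X|(|\mathcal X|+2)$, without changing $a$ or $c+d$ and without decreasing $b-c$.*

*Proof.* Consider a nonempty bounded set of nonnegative vectors defined by $m$ linear equations. A linear function on it is maximized at a vertex. A vertex has at most $m$ nonzero coordinates, since otherwise those coordinates could be perturbed in two opposite directions without violating the equations.

Keep $p(x|v)$ fixed. This fixes $\varphi(v)=H(Y_1|V=v)-H(Y_2|V=v)$. We have

$$
\begin{aligned}
a&=H(Y_3)-H(Y_3|U),\\
c+d&=H(Y_1|U)-H(Y_1|X),\\
b-c&=H(Y_2)-H(Y_1|U)+\mathbb E\,\varphi(V).
\end{aligned}
$$

So it is enough to preserve $p(x)$, $H(Y_1|U)$ and $H(Y_3|U)$ without decreasing $\mathbb E\,\varphi(V)$.

First, for each $u$, choose new weights $p(v|u)$ to maximize $\sum_v p(v|u)\varphi(v)$, subject to the $|\mathcal X|$ linear equations that preserve $p(x|u)$. At a vertex, each $u$ uses at most $|\mathcal X|$ values of $v$.

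Second, choose new weights $p(u)$ to maximize $\mathbb E\,\varphi(V)$, subject to the $|\mathcal X|+2$ linear equations that preserve $p(x)$, $H(Y_1|U)$ and $H(Y_3|U)$. At a vertex, at most $|\mathcal X|+2$ values of $u$ remain.

In both steps the equations force the weights to sum to one. Discarding the unused values of $u$ and $v$ gives the required chain. ∎

The chains on these fixed alphabets form a compact set, on which $a,b,c,d$ are continuous. Passing to a convergent subsequence removes the $o(1)$ terms, so every achievable pair satisfies (2). The same compactness extends this to the closure $\mathcal C$. The theorem is proved. ∎

## 4. Remarks

**The textbook form.** In [3] the region is written as

$$R_0\le\min\{a,b\},\qquad R_1\le c+d,\qquad R_0+R_1\le b+d.$$

These conditions follow from (2) and imply (1), so this form is proved as well.

**Why the hash helps.** Consider the example of [1, §IV], where $X=(X',X'')$ is a pair of bits.

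- Receiver 1 sees $X''$, and sees $X'$ erased with probability $1/2$.
- Receiver 2 sees only $X'$.
- Receiver 3 sees $X''$ erased with probability $1/2$, and $X'$ erased with probability $5/6$.

At $R_0=1/2$, single-letter superposition gives only $R_1\le 5/12$ [1].

Take $X$ uniform, $U=X''$ and $V=X$. Then $W$ can be taken to be the block of $X''$ together with about $n/2$ parity checks of the block of $X'$. Receiver 3 learns $n/2$ bits about $W$ from the first component, and receiver 2 learns about $n/2$ bits from the second. Given $W$, receiver 1 fills in its erasures and learns the remaining $n/2$ or so bits of the block of $X'$. This gives the capacity point $(1/2,1/2)$.

## Appendix: proofs of the classical facts

**Fact A.** Let $(r_0,r_1)$ be the stated pair, and fix $\varepsilon>0$. Draw $\lceil2^{\ell(r_0-2\varepsilon)}\rceil$ independent centres $\mathbf w_i$ of length $\ell$, with i.i.d. letters from $p(w)$. For each centre, draw $\lceil2^{\ell(r_1-2\varepsilon)}\rceil$ conditionally independent codewords $\mathbf x_{ij}$ through $p(x|w)$. The message $(i,j)$ is sent as $\mathbf x_{ij}$.

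Receiver $k$ looks for the unique $i$ passing the first test below. Receiver 1 then looks for the unique $j$ passing the second:

$$\frac{p(\mathbf y_k|\mathbf w_i)}{p(\mathbf y_k)}>2^{\ell(r_0-\varepsilon)},\qquad \frac{p(\mathbf y_1|\mathbf x_{ij})}{p(\mathbf y_1|\mathbf w_i)}>2^{\ell(r_1-\varepsilon)} .$$

Here $p$ denotes the product laws. By the law of large numbers, the true indices pass with probability tending to one.

Given the true centre and the outputs, the first ratio has mean one for each wrong $i$. The second has mean one for the true $i$ and each wrong $j$. By Markov's inequality and the union bound, the error probability averaged over codebooks is at most $o(1)+4\cdot2^{-\ell\varepsilon}$. Some codebook does at least this well. Let $\ell\to\infty$ and then $\varepsilon\to0$. ∎

**Fact B.** Let $h=H(V|S)$ and fix $\varepsilon>0$. The list

$$\{v^n:\ p(v^n|S^n)\ge2^{-n(h+\varepsilon)}\}$$

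has at most $2^{n(h+\varepsilon)}$ members. By the law of large numbers, it contains $V^n$ with probability tending to one.

Give every $v^n$ an independent uniform label $f_n(v^n)$ from a set of size $\lceil2^{n(h+2\varepsilon)}\rceil$. Another member of the list shares the label of $V^n$ with probability at most $2^{-n\varepsilon}$. So for some fixed labellings, $V^n$ can be recovered from $(F,S^n)$ with vanishing error. Fano's inequality gives $H(V^n|F,S^n)=o(n)$, while $H(F)\le n(h+2\varepsilon)+1$. Let $\varepsilon\to0$ slowly enough with $n$. ∎
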